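# Kondo scaling of Nambu-Goldstone transport in the fermionic superfluid point contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point contact between neutral Fermi superfluids carries an anomalous direct current at zero temperature, because tunneling pairs can emit Nambu-Goldstone (NG) modes. The existing expression for this current depends on unknown cutoffs, and the conductance has been taken to be of order $1/h$. We show that a highly transparent channel and the NG modes of three-dimensional reservoirs form an Ohmic spin-boson system with a cutoff-independent coupling $\alpha$. This gives the anomalous current to all orders in the coupling to the NG modes. For $\alpha<1$, the conductance diverges with the transmittance $D$ as $(1-D)^{-1/(2-2\alpha)}$, and we calculate its scaling amplitude exactly. For $\alpha>1$, Ohm's law fails and the current grows as the power $1/(2\alpha)$ of the bias. In the BCS limit we obtain a closed, parameter-free conductance for every $D<1$. The Fano factor diverges together with the conductance, whereas the $T^2$ law of the Lorenz number survives.

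## I. Introduction

Transport through a short constriction between superconductors is governed by the transmittance $D$ of each channel. Andreev levels carry the supercurrent [1], and multiple Andreev reflections carry the direct current [2,3]. At zero temperature and $D<1$, the latter current is exponentially small at low bias. Ultracold Fermi gases realize the same geometry with neutral particles [4].

Neutrality opens another transport process. The Nambu-Goldstone (NG) modes of the reservoirs are gapless, so a tunneling pair can release its energy as sound at any bias. Meier and Zwerger found the resulting Ohmic current in Bose tunnel junctions [5], and Uchino and Brantut studied it in bosonic point contacts [6]. For fermions, Uchino derived an anomalous conductance $G_{\rm an}$ that survives at absolute zero, a Lorenz number proportional to $T^2$, and noise without bunching [7]. An anomalous conductance has since been observed in tunnel junctions of unitary fermions [8].

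The size of this current in a transparent contact has remained open. The expression in Ref. [7] contains an undetermined short time and a momentum cutoff, and its resummation treats the pair operator as a free boson. Its estimate $G_{\rm an}\sim1/h$ has been used to neglect the NG modes in ballistic contacts [9]. Recent calculations concentrate on the quasiparticle current [10,11].

Related problems have been studied in other settings. An electromagnetic oscillator reduces the effective reflectivity of an Andreev level [12], and environmental corrections to Andreev states have been calculated perturbatively [13]. Inelastic transfer of several pairs has been described through the harmonics of the Josephson energy [14]. An atomic quantum dot in a condensate realizes a spin-boson model, whose bath is Ohmic for a one-dimensional reservoir [15].

In this paper, we show that an Andreev level sees the NG modes of *three-dimensional* reservoirs as an Ohmic bath, because it couples to the phase and not to the density. A reversal of the supercurrent therefore emits infinitely many soft phonons, and perturbation theory in the NG modes fails as $D\to1$. We sum this infrared divergence using two known exact properties of the spin-boson model: the Korringa-Shiba relation and the Bethe-ansatz magnetization. The main results are the high-transmittance conductance (16), the BCS conductance at every transmittance (20), and the non-Ohmic law (25).

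Section II sets up the effective theory, and Sec. III reduces it to the spin-boson Hamiltonian. Section IV derives the current. Section V discusses its magnitude, heat transport and noise, and Sec. VI gives a summary. The integrals are evaluated in the Appendix.

## II. Effective field theory of the reservoirs and the contact

We set $\hbar=k_B=1$, so that $h=2\pi$, and count currents in atoms. The temperature is zero except in Sec. V A.

Write the gap in reservoir $j=L,R$ as $\Delta e^{2i\phi_j}$. At energies below $\Delta$, the NG modes have the action [7]

$$
S=\frac{\rho_s}{2}\sum_j\int d\tau\,d^3x\left[\frac{(\partial_\tau\phi_j)^2}{v^2}+(\nabla\phi_j)^2\right].\tag{1}
$$

Here $v$ is the speed of sound, and $\rho_s=k_F^3/(3\pi^2M)$ for atoms of mass $M$. Far from the contact, each reservoir fills a cone of solid angle $\Omega$. The model of Ref. [7] has $\Omega=4\pi$, and an orifice in a wall has $\Omega=2\pi$.

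A unit source of frequency $\omega$ at the apex produces the outgoing wave $e^{i\omega|\mathbf x|/v}/(\Omega\rho_s|\mathbf x|)$. Its real part diverges at the apex, but its imaginary part tends to $\omega/(\Omega\rho_sv)$. Define the response function of an operator $A$ by $\chi_A(\omega)=i\int_0^\infty dt\,e^{i\omega t}\langle[A(t),A(0)]\rangle$. For uncoupled reservoirs, the relative phase $\varphi=\phi_R(\mathbf 0)-\phi_L(\mathbf 0)$ then has

$$
\operatorname{Im}\chi_\varphi(\omega)=\gamma\,\omega\,e^{-|\omega|/\omega_c},\qquad \gamma=\frac{2}{\Omega\rho_sv}.\tag{2}
$$

The cutoff $\omega_c$ is of order $\Delta$, and $\gamma$ does not depend on it.

A gauge transformation moves the phases and the bias $\Delta\mu=\mu_L-\mu_R>0$ into the tunneling amplitude. Up to terms with derivatives of $\phi_j$, the contact then depends on a single phase $\Theta$, which also determines the current operator:

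$$
\Theta=\theta+2\varphi,\qquad \dot\theta=2\Delta\mu,\qquad \hat I=2\,\frac{\partial H}{\partial\theta}.\tag{3}
$$

Since $\partial_tH=\Delta\mu\,\hat I$ and the Josephson period is $\pi/\Delta\mu$, the direct current is

$$
I=W/\pi,\tag{4}
$$

where $W$ is the mean energy dissipated in one period.

We consider one spin-degenerate channel, shorter than the coherence length, with reflection amplitude $r=\sqrt{1-D}$. In BCS theory, its two states of even fermion parity have the energies [1,12]

$$
E_\pm(\Theta)=\pm\Delta\sqrt{\cos^2(\Theta/2)+r^2\sin^2(\Theta/2)}.\tag{5}
$$

This expression includes all orders of single-particle tunneling. The NG modes conserve the parity, and we assume that no quasiparticle is trapped in the contact.

## III. Spin-boson Hamiltonian approach

At $r=0$, the two levels cross at $\Theta=\pi$, where they carry opposite currents. We label them by $\sigma_z=\pm1$. For $r\ll1$, the Hamiltonian near the crossing is $-\Delta\cos(\Theta/2)\sigma_z-r\Delta\sigma_x$ [2,12]. Expanding about $\Theta=\pi$ and adding the Hamiltonian $H_{\rm NG}$ of the action (1), we find

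$$
H=\frac{\epsilon}{2}\sigma_z-\frac{\delta}{2}\sigma_x+I_0\,\varphi\,\sigma_z+H_{\rm NG},\qquad \epsilon=I_0(\theta-\pi).\tag{6}
$$

The current is $\hat I=I_0\sigma_z$, and the BCS values of the parameters are $I_0=\Delta$ and $\delta=2r\Delta$. The bias sweeps $\epsilon$ at the rate

$$
u=\dot\epsilon=2I_0\Delta\mu.
$$

The Ohmic spin-boson model is defined by a coupling $\sigma_zX/2$ with $\operatorname{Im}\chi_X=2\pi\alpha\omega$ [16,17]. Here $X=2I_0\varphi$, so Eq. (2) shows that Eq. (6) is this model with

$$
\alpha=\frac{2\gamma I_0^2}{\pi}=\frac{(2I_0)^2}{\pi\Omega\rho_sv}=\frac{3\pi}{\Omega}\,\frac{v_F}{v}\left(\frac{I_0}{E_F}\right)^2.\tag{7}
$$

In the BCS limit $v=v_F/\sqrt3$, and hence

$$
\alpha=\frac{3\sqrt3\,\pi}{\Omega}\left(\frac{\Delta}{E_F}\right)^2.\tag{8}
$$

The terms omitted from Eq. (6) are irrelevant at low energy. Equation (2) gives $\langle\varphi(\tau)\varphi(0)\rangle\simeq\gamma/(\pi\tau^2)$, so $\varphi$ has scaling dimension one and $\varphi\sigma_z$ is marginal. Further powers of $\varphi$, or derivatives, raise the dimension. A term linear in $\varphi$ without $\sigma_z$ is forbidden at the crossing by time reversal, which flips both $\varphi$ and $\sigma_z$.

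Fluctuations at high energy can renormalize $I_0$ and $\delta$, but they preserve Eq. (7). By Eq. (3), a slowly varying $\varphi$ is equivalent to a shift of $\theta$, so its coefficient is always the exact current of the branch.

Equations (6) and (7) therefore hold for any contact with an isolated crossing of two time-reversed branches, mixed by a weak backscattering $\delta\propto r$. In the BCS regime, where $\alpha\ll1$, the crossing follows from Eq. (5). At stronger attraction its existence is an assumption, and $I_0$ is an equilibrium input.

A displacement of the NG oscillators that depends on $\sigma_z$ transforms Eq. (6) into [16]

$$
H'=\frac{\epsilon}{2}\sigma_z-\frac{\delta}{2}\left(\sigma_+e^{iB}+{\rm h.c.}\right)+H_{\rm NG},\qquad
\langle e^{iB(t)}e^{-iB(0)}\rangle_0=(1+i\omega_ct)^{-2\alpha},\tag{9}
$$

where $B$ is linear in the oscillator momenta. The cutoff-dependent energy $-\chi_\varphi(0)I_0^2\sigma_z^2/2$ generated in this step is a constant and has been dropped. Backscattering has scaling dimension $\alpha$, so it is relevant for $\alpha<1$ and irrelevant for $\alpha>1$.

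## IV. Pair current expression

### A. Exact conductance at high transmittance

Let $0<\alpha<1$. Near a given time $t$, the sweep acts as the perturbation $\Delta\mu\,(t'-t)\hat I$. The Kubo formula gives

$$
\langle\hat I(t)\rangle=I_s(\theta)+\Delta\mu\lim_{\omega\to0}\frac{\operatorname{Im}\chi_I(\omega;\theta)}{\omega}+\cdots.\tag{10}
$$

Here $I_s=2E_g'(\theta)$ is the equilibrium supercurrent, and $E_g$ is the exact ground-state energy of the contact together with the NG modes. The first term averages to zero over a period.

The second term is fixed by the Korringa-Shiba relation [18–20], which has also been applied to slowly driven quantum dots [21]. In our notation it states that

$$
\lim_{\omega\to0}\frac{\operatorname{Im}\chi_I(\omega;\theta)}{\omega}=4\gamma\,I_s'(\theta)^2.\tag{11}
$$

We recall the standard argument, since it is needed again for the noise. For $\alpha<1$ the two-level system is screened and $E_g$ is smooth. Integrate out everything except the NG modes far below the screening scale. By Eq. (3), these modes are described, up to derivative terms, by

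$$
H_{\rm low}=H_{\rm NG}+E_g(\theta+2\varphi)=H_{\rm NG}+E_g(\theta)+I_s(\theta)\,\varphi+O(\varphi^2).\tag{12}
$$

The current operator becomes $I_s+2I_s'\varphi+O(\varphi^2)$. Its linear term and Eq. (2) give Eq. (11). A term $\varphi^k$ has spectral weight proportional to $\omega^{2k-1}$, so the terms with $k\ge2$ do not contribute.

Averaging Eq. (10) over a period gives $I=G_{\rm an}\Delta\mu$, with

$$
G_{\rm an}=4\gamma\int_0^{2\pi}\frac{d\theta}{2\pi}\,I_s'(\theta)^2.\tag{13}
$$

It remains to find $I_s$, which the NG modes change nonperturbatively near $\theta=\pi$. We use the Bethe-ansatz solution of the equivalent anisotropic Kondo model [22], in the spin-boson form reviewed in Ref. [17]. For $\delta,|\epsilon|\ll\omega_c$, it gives $\langle\sigma_z\rangle=-m(\epsilon/T_K)$. The function $m$ is odd and analytic on the real axis, and at large $x>0$ it has the convergent expansion

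$$
m(x)=\frac1{\sqrt\pi}\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,\frac{\Gamma\!\left(\tfrac12+n(1-\alpha)\right)}{\Gamma(1-n\alpha)}\,x^{-2n(1-\alpha)}.\tag{14}
$$

The normalization of the Kondo scale $T_K$ follows by comparing the $n=1$ term with second-order perturbation theory in Eq. (9), which gives

$$
1-m=\frac{\delta^2}{2}\int_0^\infty d\tau\,\tau\,e^{-\epsilon\tau}(\omega_c\tau)^{-2\alpha}=\frac{\Gamma(2-2\alpha)\,\delta^2}{2\,\omega_c^{2\alpha}\,\epsilon^{2-2\alpha}}.
$$

The duplication formula for the gamma function then yields

$$
T_K=\left[\frac{\Gamma(1-\alpha)\,\delta}{(2\omega_c)^{\alpha}}\right]^{2\nu},\qquad \nu=\frac1{2(1-\alpha)}.\tag{15}
$$

We now insert $I_s=-I_0\,m(\epsilon/T_K)$ into Eq. (13), using $d\theta=(T_K/I_0)\,dx$ and Eq. (7). Since $m'\propto|x|^{2\alpha-3}$ at large $|x|$, the integral is dominated by $|\theta-\pi|\sim T_K/I_0$, where Eq. (6) applies. The rest of the period gives a contribution that stays bounded as $r\to0$. Thus, as $D\to1$ at fixed $0<\alpha<1$,

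$$
\boxed{\,G_{\rm an}\simeq c(\alpha)\,\frac{I_0}{T_K}\;\propto\;(1-D)^{-1/(2-2\alpha)}\,}\tag{16}
$$

with $c(\alpha)=\alpha\int_{-\infty}^\infty m'(x)^2dx$. The Appendix shows that

$$
c(\alpha)=\frac{\alpha}{\pi^2}\int_{-\infty}^{\infty}dy\left|\frac{\Gamma\!\left(\frac14+\frac{iy}2\right)\Gamma\!\left(1+\frac\nu2-i\nu y\right)}{\Gamma\!\left(1+\frac{\alpha\nu}2-i\alpha\nu y\right)}\right|^2.\tag{17}
$$

In particular, $c=(3\pi\alpha/8)[1+O(\alpha)]$ at small $\alpha$, and $c(1/2)=2/\pi$. Since $T_K$ is the only energy scale near the crossing, the linear regime is $u\ll T_K^2$.

The cutoff enters Eq. (16) only through $T_K$. It can be eliminated by using the equilibrium slope $|I_s'(\pi)|=m'(0)I_0^2/T_K$, with $m'(0)$ from Eq. (A3):

$$
G_{\rm an}\simeq\frac{\sqrt\pi\,\Gamma(1+\alpha\nu)}{2\,\Gamma(1+\nu)}\,c(\alpha)\,\frac{|I_s'(\pi)|}{I_0}.\tag{18}
$$

### B. Arbitrary transmittance in the BCS regime

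At fixed $r>0$ and to first order in $\gamma$, Eqs. (12) and (13) apply with the mean-field energy $E_g=E_-$ of Eq. (5). The phase average is evaluated in the Appendix and gives

$$
G_{\rm an}=\frac{\pi\alpha}{16}\,\frac{(1-r)^2(3+r)(1+3r)}{r}+O(\alpha^2).\tag{19}
$$

This expansion is not uniform in $r$. For $r\to0$ and small $\alpha$, Eq. (15) gives $T_K=2\Delta\,r^{1/(1-\alpha)}[1+O(\alpha)]$, because the cutoff appears only in the factor $(\Delta/\omega_c)^{\alpha/(1-\alpha)}$. Equation (16) then becomes $G_{\rm an}\simeq(3\pi\alpha/16)\,r^{-1/(1-\alpha)}$. The two results agree in the overlap region $r\ll1$, $\alpha\ln(1/r)\ll1$, and they combine into

$$
\boxed{\,G_{\rm an}\simeq\frac1h\,\frac{\pi^2\alpha}{8}\,\frac{(1-r)^2(3+r)(1+3r)}{r^{1/(1-\alpha)}}\,}\tag{20}
$$

with $\alpha$ given by Eq. (8). This reduces to Eq. (19) at fixed $r$ and to Eq. (16) for $r\to0$. It is therefore the leading term as $\Delta/E_F\to0$ over the whole range $0<D<1$.

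As a check, for $D\ll1$ Eq. (20) becomes $2\gamma I_c^2$, where $I_c=D\Delta/2$ is the critical current. The pair tunneling amplitude $t_p$ of Ref. [7] corresponds to $I_c=4|t_p|$, so for $\Omega=4\pi$ we obtain $16|t_p|^2/(\pi\rho_sv)$. This is the lowest-order result of Ref. [7], multiplied by two because we count atoms and not pairs. The comparison also fixes the undetermined amplitude as $|t_p|=D\Delta/8$.

### C. Breakdown of Ohm's law

We next treat the regime in which the contact passes the crossing and reverses its current only later. This is the incoherent limit of a dissipative Landau-Zener transition [23].

By Eq. (9), the state $\sigma_z=1$ decays and radiates the energy $\epsilon$ at the golden-rule rate

$$
w(\epsilon)=\frac{\delta^2}{4}\int_{-\infty}^\infty\frac{dt\,e^{i\epsilon t}}{(1+i\omega_ct)^{2\alpha}}\simeq\frac{\pi\delta^2}{2\,\Gamma(2\alpha)}\,\frac{\epsilon^{2\alpha-1}}{\omega_c^{2\alpha}},\qquad 0<\epsilon\ll\omega_c.\tag{21}
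$$

At zero temperature there is no decay for $\epsilon<0$, and no return after the decay.

The sweep does not invalidate this result near $\epsilon=0$. The first-order amplitude for a final state of NG energy $E$ contains $\int dt\,e^{iEt-iut^2/2}$, whose squared modulus is $2\pi/u$. To order $\delta^2$, the probability of radiating an energy in $dE$ is therefore exactly $w(E)\,dE/u$. This probability accumulates while $|\epsilon-E|\lesssim\sqrt u$.

Define $\epsilon_*$ by $\int_0^{\epsilon_*}w\,d\epsilon=u$, that is,

$$
\epsilon_*=\omega_c\left[\frac{2\,\Gamma(1+2\alpha)\,u}{\pi\delta^2}\right]^{1/(2\alpha)},\tag{22}
$$

and suppose that

$$
\sqrt u\ll\epsilon_*\ll\omega_c.\tag{23}
$$

We can then divide the sweep into steps much wider than $\sqrt u$ and much narrower than $\epsilon_*$. The decay probability in each step is small. Decays in different steps lead to different final energies and do not interfere.

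By the scaling dimension found in Sec. III, higher orders in $\delta$ correct the rate by powers of

$$
\left(\frac{\delta}{\omega_c}\right)^2\left(\frac{\epsilon}{\omega_c}\right)^{2\alpha-2}\sim\frac{u}{\epsilon_*^2}\left(\frac{\epsilon}{\epsilon_*}\right)^{2\alpha-2}.
$$

This is small throughout $\sqrt u\lesssim\epsilon\lesssim\epsilon_*$. Virtual reversals at the cutoff scale only renormalize $I_0$ and $\delta$, and we use the renormalized values, also in Eq. (7).

Multiplying the survival probabilities of the steps, we find that the radiated energy exceeds $E$ with probability

$$
P(E)=\exp\left[-\frac1u\int_0^Ew\,d\epsilon\right]=\exp\left[-(E/\epsilon_*)^{2\alpha}\right].\tag{24}
$$

Its mean is $W=\int_0^\infty P\,dE=\Gamma(1+\tfrac1{2\alpha})\,\epsilon_*$. Radiation during the rest of the period adds only $O(\Delta\mu)$. Equation (4) therefore gives

$$
\boxed{\,I\simeq\frac{\omega_c}{\pi}\,\Gamma\!\left(1+\frac1{2\alpha}\right)\left[\frac{4\,\Gamma(1+2\alpha)\,I_0\,\Delta\mu}{\pi\delta^2}\right]^{1/(2\alpha)}\,}\tag{25}
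$$

The cutoff appears only in the combination $\delta/\omega_c^\alpha$, which measures the strength of backscattering.

For $\alpha<1$, the condition (23) is equivalent to $T_K^2\ll u\ll\delta^2$. The power law then takes over from the Ohmic regime, in a window whose relative width diverges as $r\to0$.

For $\alpha>1$, the ratio $u/\epsilon_*^2\propto\Delta\mu^{1-1/\alpha}$ vanishes with the bias. Equation (25) is then the true low-bias law, and no linear conductance exists. In this phase the equilibrium current keeps a jump $2I_0$ at $\theta=\pi$ despite the backscattering.

The two phases are separated by the Kosterlitz-Thouless transition of the spin-boson model [16]. By Eq. (7), Ohm's law is lost when the jump reaches

$$
2I_0=\sqrt{\pi\Omega\rho_sv},\tag{26}
$$

which depends on the reservoirs alone. This is the Anderson-Yuval magnetization jump [24] expressed as a current.

Equations (16) and (25) were derived in opposite limits by independent methods. At $\alpha=1/2$, where $T_K=\pi\delta^2/(2\omega_c)$, both give $I=2I_0\Delta\mu/(\pi T_K)$. This checks the prefactors of both results.

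## V. Discussion

We first compare the NG current with the quasiparticle current. Quasiparticles are created when the contact stays on the upper branch until it meets the continuum [2]. The probability of this is exponentially small in $\delta^2/u$. Indeed, the final survival probability in the model (6) is exactly $e^{-\pi\delta^2/(2u)}$ for every $\alpha$ [25]. In their ranges of validity, Eqs. (16), (20) and (25) therefore give the leading *total* direct current.

The estimate $G_{\rm an}\sim1/h$ can fail in either direction. For the case illustrated in Ref. [7], $D=1/2$ and $\Omega=4\pi$, Eq. (20) gives $hG_{\rm an}\approx2.2\,(\Delta/E_F)^2$, which is small in the BCS regime. As $D\to1$, the conductance instead grows without bound, while the Ohmic window shrinks. For $\Delta\mu\gtrsim r^2\Delta$, multiple Andreev reflections take over, so there is no conflict with the measurements on ballistic contacts in Ref. [9].

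Couplings of order one may be within reach. At unitarity $v\approx0.35\,v_F$ [26], so for $\Omega=2\pi$ Eq. (7) gives $\alpha=1$ at $I_0\approx0.48E_F$. This is close to the measured pairing gap [27]. The comparison is only an estimate, since $I_0=\Delta$ is established only in the BCS regime.

### A. Effect of a temperature bias

Both reservoirs couple to the same operator $\hat I$, each with half of the spectral weight (2). For such a coupling, the thermal conductance is given exactly by [28]

$$
\kappa(\theta)=\gamma\int_0^\infty\frac{d\omega}{2\pi}\,\omega^2\operatorname{Im}\chi_I(\omega;\theta)\,\frac{\partial n_B(\omega)}{\partial T},\tag{27}
$$

where $n_B$ is the Bose function. For $\alpha<1$ and $T\ll T_K$, we insert Eq. (11) and use $\int_0^\infty\omega^3\,\partial_Tn_B\,d\omega=4\pi^4T^3/15$. The phase average $\bar\kappa$ contains the same integral as Eq. (13), so

$$
\frac{\bar\kappa}{TG_{\rm an}}=\frac{2\pi^3}{15}\,\gamma T^2=\frac{4\pi^3T^2}{15\,\Omega\rho_sv}.\tag{28}
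$$

For $\Omega=4\pi$, this is the Lorenz number of Ref. [7] after converting pairs to atoms. That result thus survives to all orders in $\alpha$, although $G_{\rm an}$ and $\bar\kappa/T^3$ both diverge as $D\to1$.

### B. Current noise

In the Ohmic regime, the term $I_s(\theta)\varphi$ in Eq. (12) is a classical source and drives the NG field into a coherent state. The terms nonlinear in $\varphi$ contribute only at higher order in the bias.

Write $I_s=\sum_{n\ge1}I_n\sin n\theta$. By Eq. (2), the $n$th harmonic emits phonons of energy $2n\Delta\mu$ as an independent Poisson process of rate $\gamma nI_n^2\Delta\mu$. Energy conservation requires each such phonon to transfer $2n$ atoms. The $j$th cumulant of the transferred number, per unit time, is therefore

$$
C_j=\gamma\,\Delta\mu\sum_{n\ge1}(2n)^j\,n\,I_n^2.\tag{29}
$$

The case $j=1$ reproduces Eq. (13).

At high transmittance, $nI_n=\pi^{-1}\int_0^{2\pi}I_s'\cos n\theta\,d\theta$ takes the scaling form

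$$
n|I_n|\simeq\frac{2I_0}{\pi}\left|f\!\left(\frac{nT_K}{I_0}\right)\right|,\qquad f(k)=\int_0^\infty m'(x)\cos kx\,dx,
$$

for the harmonics $n\sim I_0/T_K$ that dominate the sum. Replacing the sum by an integral gives

$$
C_j\simeq\frac{2\alpha\,\Delta\mu}{\pi}\left(\frac{2I_0}{T_K}\right)^j\int_0^\infty k^{j-1}f(k)^2\,dk.\tag{30}
$$

The Fano factor $F=C_2/C_1$ is thus proportional to the conductance, with a coefficient that depends only on $\alpha$:

$$
F\simeq\frac{hG_{\rm an}}{4\alpha}\,\frac{\int_0^\infty kf^2\,dk}{\left(\int_0^\infty f^2\,dk\right)^2}.\tag{31}
$$

The integrals in the Appendix give $F\simeq(64/9\pi^2)\,r^{-1/(1-\alpha)}$ in the BCS regime and $F\simeq hG_{\rm an}/2$ at $\alpha=1/2$. The emission events are uncorrelated, in line with Ref. [7]. The atoms, however, are strongly bunched, because the events that carry the current each transfer of order $I_0/T_K$ pairs.

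In the non-Ohmic regime, each period transfers $E/\Delta\mu$ atoms, with $E$ distributed according to Eq. (24). Hence

$$
F\simeq\frac{hI}{2\Delta\mu}\left[\frac{\Gamma(1+1/\alpha)}{\Gamma\!\left(1+\frac1{2\alpha}\right)^2}-1\right].\tag{32}
$$

At $\alpha=1/2$, Eqs. (24) and (30) both give the cumulants $(j-1)!\,(u/T_K)^j$ for the energy radiated per period. These belong to an exponential distribution, the form obtained by fermionization for the dissipative Landau-Zener model at this coupling [29].

## VI. Summary

We have shown that the NG modes of three-dimensional reservoirs turn a nearly ballistic superfluid point contact into an Ohmic spin-boson system. For $\alpha<1$, the anomalous conductance and the Fano factor scale as the inverse Kondo energy, with exactly calculated amplitudes. For $\alpha>1$, Ohm's law is replaced by $I\propto\Delta\mu^{1/(2\alpha)}$. In the BCS limit, Eq. (20) gives the conductance at every transmittance in terms of $\Delta/E_F$ and the reservoir geometry.

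The analysis assumes one channel, even fermion parity, and reservoirs large enough that the emitted sound does not return. We have not obtained the crossover between Eqs. (16) and (25) for general $\alpha$, or the logarithmic corrections at the transition. Whether a unitary gas reaches the threshold (26) is an equilibrium question, which a calculation or measurement of the current-phase relation near $\theta=\pi$ would settle.

## Appendix: Evaluation of the integrals

### 1. Scaling amplitude

The series (14) has the Mellin-Barnes representation

$$
m(x)=\frac1{\sqrt\pi}\int\frac{ds}{2\pi i}\,\frac{\Gamma(-s)\,\Gamma\!\left(\frac12+(1-\alpha)s\right)}{\Gamma(1-\alpha s)}\,x^{-2(1-\alpha)s},\tag{A1}
$$

where the contour runs upward in the strip $-\nu<\operatorname{Re}s<0$. By Stirling's formula, the integrand decays as $e^{-\pi(1-\alpha)|\operatorname{Im}s|}$ times a power, so the integral is analytic for all $x>0$. At large $x$, closing the contour to the right picks up the poles of $\Gamma(-s)$ and reproduces Eq. (14). Hence Eq. (A1) holds for all $x>0$.

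Differentiating and setting $s=\nu z$, we obtain

$$
m'(x)=\int\frac{dz}{2\pi i}\,\mathcal M(z)\,x^{-z-1},\qquad
\mathcal M(z)=\frac{\Gamma\!\left(\frac{1+z}2\right)\Gamma(1-\nu z)}{\sqrt\pi\,\Gamma(1-\alpha\nu z)}.\tag{A2}
$$

Thus $\mathcal M(z)=\int_0^\infty x^zm'(x)\,dx$ for $-1<\operatorname{Re}z<1/\nu$. The residue at $z=-1$ gives

$$
m'(0)=\frac{2\,\Gamma(1+\nu)}{\sqrt\pi\,\Gamma(1+\alpha\nu)}.\tag{A3}
$$

This agrees with the susceptibility in Eq. (33) of Ref. [17], whose Kondo scale is ours multiplied by $[\alpha^\alpha(1-\alpha)^{1-\alpha}]^\nu$.

Since $m'$ is even, Parseval's identity for the Mellin transform gives

$$
\int_{-\infty}^\infty m'(x)^2dx=\frac1\pi\int_{-\infty}^\infty\left|\mathcal M\!\left(-\tfrac12+iy\right)\right|^2dy,\tag{A4}
$$

which yields Eq. (17).

For $\alpha\to0$, Eq. (14) sums to $m=x/\sqrt{1+x^2}$, and $f(k)=kK_1(k)$, where $K_1$ is the modified Bessel function. Then

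$$
\int_{-\infty}^\infty m'^2dx=\frac{3\pi}{8},\qquad\int_0^\infty f^2dk=\frac{3\pi^2}{32},\qquad\int_0^\infty kf^2dk=\frac23.
$$

For $\alpha=1/2$, it sums to $m=(2/\pi)\arctan2x$, and $f(k)=e^{-k/2}$. Then

$$
\int_{-\infty}^\infty m'^2dx=\frac4\pi,\qquad\int_0^\infty k^{j-1}f^2dk=(j-1)!.
$$

### 2. Phase average in the BCS regime

Let $a(y)=\sqrt{\cos^2y+r^2\sin^2y}$, so that $E_-=-\Delta\,a(\theta/2)$ and $I_s'=-(\Delta/2)\,a''$. Equations (7) and (13) give $G_{\rm an}=(\pi\alpha/2)\,\overline{a''^2}$, where the bar denotes the average over $y$.

Direct differentiation shows that $a''=-a+r^2/a^3$. The averages needed for its square are

$$
\overline{a^2}=\frac{1+r^2}{2},\qquad\overline{a^{-2}}=\frac1r,\qquad\overline{a^{-6}}=\frac{3+2r^2+3r^4}{8r^5}.
$$

The last two follow from $\overline{(a^2+\lambda)^{-1}}=[(1+\lambda)(r^2+\lambda)]^{-1/2}$ and its second derivative at $\lambda=0$. Therefore

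$$
\overline{a''^2}=\frac{1+r^2}{2}-2r+\frac{3+2r^2+3r^4}{8r}=\frac{(1-r)^2(3+r)(1+3r)}{8r},\tag{A5}
$$

which yields Eq. (19).
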